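\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Noetherian Double Ore Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the class of noetherian, Auslander regular, Cohen-Macaulay
connected graded algebras is closed under connected graded double Ore
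extensions, in every global dimension. So is its subclass of strongly
noetherian algebras. In contrast, the Hilbert basis theorem fails for
general double Ore extensions: we construct a hereditary noetherian
domain with a double Ore extension that is noetherian on neither side.
We also prove that a double Ore extension of an Ore domain is a domain,
and that this can fail for other domains.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

In 2008 J.J. Zhang and J. Zhang introduced the {\it double Ore
extension}, or {\it double extension}, of an algebra $A$ \cite{ZZ1}.
It is formed by adjoining two variables $y_1,y_2$ that satisfy one
quadratic relation and that are moved past elements of $A$ by means of
a homomorphism $\sigma:A\to M_2(A)$. Their main theorem says that a
connected graded double extension $B$ of an Artin-Schelter regular
algebra $A$ is Artin-Schelter regular, of global dimension
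$\gldim A+2$ \cite[Theorem 0.2]{ZZ1}. It gives no chain condition on
$B$, even when $A$ is a commutative polynomial ring. The usual argument
with leading coefficients is not available, since $\sigma$ mixes the
two variables. They asked whether double extensions preserve domains,
the noetherian property, the Auslander and Cohen-Macaulay properties,
and finiteness of Krull dimension \cite[Questions 4.11--4.14]{ZZ1}.
In dimension four they obtained the following by a classification.

\begin{theorem}\cite[Theorem 0.1(a)]{ZZ2}\label{thm0.1}
A double extension which is an Artin-Schelter regular domain of global
dimension four, with four generators of degree one, is strongly
noetherian, Auslander regular and Cohen-Macaulay.
\end{theorem}

Carvalho, Lopes and Matczuk showed that the noetherian and domain
properties are preserved when $\sigma$ is suitably triangular, in which
case $B$ is an iterated Ore extension \cite{CLM}. Wang, Shen and Lu
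extended the regularity theorem to certain twisted tensor products (see
the introduction of \cite{SZL}), and Nakayama automorphisms were
computed in \cite{ZVZ,SZL}; in \cite[Theorem 2]{SZL} the noetherian
property of the extension is a hypothesis. On the geometric side, Van
den Bergh proved that noncommutative $\mathbb P^1$-bundles over smooth
commutative schemes of finite type are noetherian \cite{VdB}, and Chan
and Nyman proved an analogue over fields \cite{CN1}. These two proofs
use a point scheme, which is constructed from the commutative base.

Our main result has no restriction on the dimension, on $\sigma$, or on
the degrees of the generators.

\begin{theorem}\label{thm0.2}
Let $A$ be a noetherian Artin-Schelter regular algebra that is
Auslander regular and Cohen-Macaulay. Let $B$ be a connected graded
double extension of $A$.
\begin{enumerate}
\item The Artin-Schelter regular algebra $B$ is a noetherian, Auslander
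regular and Cohen-Macaulay domain.
\item If $A$ is strongly noetherian, then so is $B$.
\end{enumerate}
\end{theorem}

Since $B$ inherits all the hypotheses, the theorem can be iterated.
The noetherian assertion holds also when $A$ is merely a graded factor
ring of such an algebra (Theorem \ref{thm3.2}), for instance when $A$
is commutative, connected graded and finitely generated. One would like
to assume only that $A$ is noetherian, as in
\cite[Question 4.12]{ZZ1}. That statement is false.

\begin{theorem}\label{thm0.3}
Over $k=\overline{\mathbb Q}$ there are a hereditary noetherian domain
$A$ of Krull dimension one and a trimmed double extension $B$ of $A$,
with $y_2y_1=y_1y_2$, such that $B$ is neither left nor right
noetherian. Moreover $B$ has no Krull dimension on either side.
\end{theorem}

This ring $A$ is Auslander regular, but it is not connected graded. We
do not know whether a connected graded counterexample exists (Question
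\ref{que5.5}). For domains we have the following answer to
\cite[Question 4.11(a)]{ZZ1}.

\begin{proposition}[Proposition \ref{prop3.3} and Example \ref{ex5.1}]
\label{prop0.4}\
\begin{enumerate}
\item A double extension of a right Ore domain is a domain. In
particular, a connected graded double extension of an Artin-Schelter
regular domain is an Artin-Schelter regular domain.
\item There is a finitely generated quadratic domain with a connected
graded double extension that is not a domain.
\end{enumerate}
\end{proposition}

To prove Theorem \ref{thm0.2} we view $B$-modules as sheaves on a
projective line over $A$, using the cohomology of Artin and Zhang
\cite{AZ}. Sheaves with finitely generated cohomology form an abelian
category; related coherence results over fields and division rings are
in \cite{Pi,CN2}. We then show that every finitely generated module
lies in this category. A rank function controls submodules in
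codimensions zero and one, and Gabber's maximality principle controls
the rest.

The paper is arranged as follows. Section 1 contains definitions and
two standard lemmas. The rank is introduced in Section 2. The
noetherian and domain properties are proved in Section 3, and the proof
of Theorem \ref{thm0.2} is completed in Section 4. The counterexamples
are in Section 5.

\section{Definitions}

As in \cite{ZZ1}, the base field $k$ is algebraically closed. Our
arguments before Lemma \ref{lem4.3} do not use this assumption. Modules
are right modules unless stated otherwise.

\begin{definition}\cite[Definition 1.3]{ZZ1}, \cite[Section 1]{CLM}
An algebra $B\supseteq A$ is a {\it double extension} of $A$ if it has
elements $y_1,y_2$ such that
\begin{enumerate}
\item $y_2y_1=p_{12}y_1y_2+p_{11}y_1^2+\tau_1y_1+\tau_2y_2+\tau_0$,
where $p_{12}\in k^\times$, $p_{11}\in k$ and $\tau_i\in A$;
\item $\{y_1^iy_2^j\}$ is a left $A$-basis and $\{y_2^iy_1^j\}$ is a
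right $A$-basis of $B$;
\item $Ay_1+Ay_2+A=y_1A+y_2A+A$.
\end{enumerate}
It is {\it trimmed} if all $\tau_i$ are zero and
$Ay_1+Ay_2=y_1A+y_2A$. In the connected graded case the $y_i$ have
positive degrees and all relations are homogeneous.
\end{definition}

The powers of $A+Ay_1+Ay_2$ filter $B$, and $\gr B$ is a trimmed double
extension of $A$ (compare \cite[Lemma 3.4]{ZZ1}). If $\gr B$ is
noetherian, strongly noetherian or a domain, then so is $B$. Here
{\it strongly noetherian} means that $B_R:=B\otimes_kR$ is noetherian
for all commutative noetherian $k$-algebras $R$.

Suppose $B$ is trimmed. Then $y_1,y_2$ generate the subalgebra
$$C=k\langle y_1,y_2\rangle/(y_2y_1-p_{12}y_1y_2-p_{11}y_1^2),$$
and $B=\bigoplus_m B_m$ is graded by the {\it $y$-degree}, with
\begin{equation}\label{E1.1.1}\tag{E1.1.1}
B_m=A\otimes_kC_m=C_m\otimes_kA.
\end{equation}
This description is left-right symmetric.

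The {\it grade} of a module $N$ over a ring $S$ is
$j(N)=\inf\{i\mid\Ext^i_S(N,S)\neq0\}$. A noetherian algebra $S$ of
finite global dimension is {\it Auslander regular} if $j(L)\geq i$
whenever $L\subseteq\Ext^i_S(N,S)$ and $N$ is a finitely generated left
or right module. It is {\it Cohen-Macaulay} if
$j(N)+\GKdim N=\GKdim S<\infty$ for all such $N\neq0$.

We use two standard facts. First, if $\gr S$ is noetherian and $N$ has
a good filtration, then $\Ext^i_S(N,S)$ has a good filtration such that
\begin{equation}\label{E1.1.2}\tag{E1.1.2}
\gr\Ext^i_S(N,S)\ \text{ is a subquotient of }\
\Ext^i_{\gr S}(\gr N,\gr S);
\end{equation}
see \cite[Section 3]{Bj}. Second, over a noetherian ring $S$ of finite
global dimension the double Ext spectral sequence gives $N$ a finite
filtration whose factors are subquotients of
$E^{pp}(N):=\Ext^p_S(\Ext^p_S(N,S),S)$. If $S$ is Auslander regular and
$j(N)=c$, it gives a natural map $N\to E^{cc}(N)$ whose kernel has
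grade greater than $c$; see \cite[Section 2]{Le}.

\begin{lemma}\label{lem1.2}
Let $S$ be a noetherian connected graded algebra of finite global
dimension with $\GKdim S=g<\infty$. Then $S$ is Auslander regular and
Cohen-Macaulay if and only if
\begin{equation}\label{E1.2.1}\tag{E1.2.1}
j(N)\geq g-\GKdim N\quad\text{and}\quad\GKdim\Ext^i_S(N,S)\leq g-i
\end{equation}
for all $i$ and all finitely generated graded left and right
modules $N$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, GK-dimension is exact for $S$ and is
preserved by passing to $\gr N$ \cite[Chapter 6]{KL}. By
\eqref{E1.1.2}, the inequalities hold for ungraded modules also. They
imply the Auslander condition at once. Finally $E^{pp}(N)$ is zero for
$p<j(N)$ and has GK-dimension at most $g-p$, so
$\GKdim N\leq g-j(N)$.
\end{proof}

\begin{convention}\label{con1.3}
Through Theorem \ref{thm3.2}, $A$ is a graded factor ring of a
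noetherian, Auslander regular, Cohen-Macaulay connected graded algebra
$S$. For a graded $A$-module $X$ we write $\dim X$ for $\GKdim X$, with
$\dim0=-\infty$. We call $X$ {\it $d$-pure} if all its nonzero graded
submodules have dimension $d$.

If $X$ is finitely generated, its Hilbert series $H_X(t)$ lies in
$H_S(t)\mathbb Z[t^{\pm1}]$, where $H_S(t)^{-1}\in\mathbb Z[t]$. It
converges for $0<t<1$ and has a pole of order $\dim X$ at $t=1$
\cite[Section 2]{SZ}. When $\dim X\leq d$ put
$$e_d(X)=\lim_{t\to1^-}(1-t)^dH_X(t).$$
This number is positive exactly when $\dim X=d$. It lies in
$\epsilon\mathbb N$, where $\epsilon>0$ is the leading coefficient of
$H_S$ at $t=1$. For an arbitrary graded module of dimension at most
$d$, let $e_d$ be the supremum over its finitely generated graded
submodules. Then $e_d$ is additive on exact sequences.
\end{convention}

The next lemma is a form of Gabber's maximality principle. We recall
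its short proof.

\begin{lemma}\label{lem1.4}
Let $W$ be a $d$-pure graded $A$-module with a finitely generated
graded submodule $Y$ such that $\dim W/Y\leq d-2$. Then $W$ is finitely
generated.
\end{lemma}

\begin{proof}
Work over $S$ and put $c=\GKdim S-d$. Let $Y\subseteq Y'\subseteq W$
with $Y'$ finitely generated and graded. Since $j(Y'/Y)\geq c+2$, the
map $\Ext^c_S(Y',S)\to\Ext^c_S(Y,S)$ is bijective. By purity $Y'$
embeds naturally in $E^{cc}(Y')=E^{cc}(Y)$. Hence $W$ embeds in the
noetherian module $E^{cc}(Y)$.
\end{proof}

\section{Rank of a coherent module}

In this section $B$ is a connected graded trimmed double extension of
$A$, and $\alpha\leq\beta$ are the degrees of the two variables. Thus
$B$ is bigraded. All $B$-modules and their submodules are taken to be
bigraded. Subscripts and shifts refer to the $y$-degree, so each
component $N_m$ is a graded $A$-module; shifts of the other degree are
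not displayed. We write $\dim N=\sup_m\dim N_m$, and $X\otimes B$ means
$X\otimes_AB$.

A module is {\it torsion} if each element is killed by some
$B_{\geq i}$. Following \cite{AZ}, define $B$-modules
$$\Gamma^q(N)=\varinjlim_i\Ext^q_B(B_{\geq i},N),\qquad
\Gamma(N)=\Gamma^0(N).$$
By \eqref{E1.1.1}, $B$ is free over $C$ and
$B_{\geq i}=C_{\geq i}\otimes_CB$. So these functors can be computed
over $C$. Further, $C$ is a Zhang twist of a commutative polynomial
ring in two variables, so the two rings have equivalent categories of
graded modules, by an equivalence preserving the underlying graded
spaces \cite{Zh}. Therefore
$\Gamma^q(N)_m=H^q(\mathbb P^1,\widetilde N(m))$ for a quasi-coherent
sheaf $\widetilde N$. This gives the following facts.

\begin{enumerate}
\item[(F1)] The functors $\Gamma^q$ commute with direct limits, vanish
on torsion modules, and are zero for $q\geq2$. The module $\Gamma(N)$
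is torsion-free. Let $H^0(N)$ be the torsion submodule of $N$ and let
$H^q$ be the derived functors of $H^0$. Then $H^0(N)$ and $H^1(N)$ are
the kernel and cokernel of $N\to\Gamma(N)$, and $H^2(N)=\Gamma^1(N)$.
All $H^q(N)$ are torsion.
\item[(F2)] Writing $\Gamma^q_m$ for $\Gamma^q(N)_m$, the Koszul maps
of $C$ fit into an exact sequence
$$0\to\Gamma_{m-1}\to\Gamma_m^{\oplus2}\to\Gamma_{m+1}\to
\Gamma^1_{m-1}\to(\Gamma^1_m)^{\oplus2}\to\Gamma^1_{m+1}\to0$$
of graded vector spaces. In particular
$\Gamma^1_{m+1}=\Gamma^1_mB_1$.
\item[(F3)] As a $C$-module $X\otimes B=X\otimes_kC$. So
$\Gamma(X\otimes B)=X\otimes B$, and
$\Gamma^1(X\otimes B)=X\otimes_k\Gamma^1(C)$ vanishes in degrees
$\geq-1$. Consequently, if $N$ is generated in degrees $\leq m$, then
$\Gamma^1(N)_i=0$ for $i\geq m-1$.
\item[(F4)] The pairing
$C_m\times\Gamma^1(C)_{-m-2}\to\Gamma^1(C)_{-2}\cong k$ is perfect.
Hence a nonzero map $Z\otimes B(-m)\to X\otimes B$ induces a nonzero
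map on $\Gamma^1(-)_{-2}$.
\end{enumerate}

Put $\Omega=\Gamma^1(B)$ and $\omega=\Omega_{-2}$. By right exactness,
$\Gamma^1(X\otimes B)=X\otimes_A\Omega$.

\begin{lemma}\label{lem2.1}\
\begin{enumerate}
\item Each $\Omega_m$ is a finitely generated free right $A$-module.
Up to shift, the bimodule $\omega$ is $A$ twisted by a graded
automorphism.
\item If $X$ is $d$-pure, then so is $X\otimes B$.
\item For a finitely generated free $B$-module $P$, the functor
$\Gamma^1$ induces natural isomorphisms of left $A$-modules
$$\Hom_B(P,B)_m\cong\Hom_A(\Gamma^1(P)_{-m-2},\omega).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Inducing the Koszul resolution from $C$ gives an exact sequence
$0\to B(-2)\to B(-1)^{\oplus2}\to B\to A\to0$. It yields exact
sequences of right $A$-modules
$$0\to B_{m-2}\to B_{m-1}^{\oplus2}\to B_m\to
\Omega_{m-2}\to\Omega_{m-1}^{\oplus2}\to\Omega_m\to0.$$
Taking $m=0$ gives $\omega\cong A$ on the right, and descending
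induction gives the first assertion. On the left,
$\omega=A\otimes_k\Gamma^1(C)_{-2}$. So an element of lowest degree is
a basis of $\omega$ on both sides.

(b) Let $Z\subseteq X\otimes B_m$ be a nonzero finitely generated
graded $A$-submodule. By (F4) there is a nonzero $A$-linear map
$Z\otimes_A\Omega_{-m-2}\to X\otimes_A\omega$. The source is finitely
generated and has dimension $\dim Z$ by (F3). The target is $d$-pure by
(a). So $\dim Z\geq d$. The other inequality follows from
$X\otimes B_m=X\otimes_kC_m$.

(c) We may take $P=B$. The map is injective by (F4). By (a), (F3) and
(F4), both sides have Hilbert series $H_A(t)H_{C_m}(t)$.
\end{proof}

Put $\nu(N)=\dim N/H^0(N)$.

\begin{lemma}\label{lem2.2}\
\begin{enumerate}
\item If $N$ is torsion-free and $Z\subseteq N_m$ is a finitely
generated graded $A$-submodule, then $\dim ZB_i=\dim Z$ for all
$i\geq0$.
\item $\dim\Gamma(N)=\nu(N)$ and $\dim\Gamma^1(N)\leq\nu(N)$. If $N$ is
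torsion-free and $d$-pure, then $\Gamma(N)$ is $d$-pure.
\item If $K\subseteq N$, then $\nu(N)=\max\{\nu(K),\nu(N/K)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The space $ZB_i=ZC_i$ is a quotient of $Z\otimes_kC_i$.
Multiplication by a monomial basis of $C_i$ embeds $Z$ in a sum of
$i+1$ shifts of $ZB_i$. Now compare Hilbert series.

(b) We may assume $N$ is torsion-free. If $Z\subseteq\Gamma(N)_m$ is
finitely generated, then $ZB_i\subseteq N$ for large $i$. So the
assertions about $\Gamma(N)$ follow from (a). Also $N$ is a quotient of
a sum of modules $X\otimes B(-m)$ with $X$ finitely generated and
$\dim X\leq\nu(N)$. Apply the right exact functor $\Gamma^1$ and (F3).

(c) Use (b) and the long exact sequence.
\end{proof}

\begin{definition}
A $B$-module $N$ is {\it coherent} if $\Gamma(N)_m$ and
$\Gamma^1(N)_m$ are finitely generated $A$-modules for all $m$.
\end{definition}

This is a condition on $N$ modulo torsion; in particular every torsion
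module is coherent.

\begin{lemma}\label{lem2.4}
Let $X$ be a finitely generated graded $A$-module.
\begin{enumerate}
\item The class of coherent modules contains $X\otimes B$ and is closed
under kernels, images, cokernels and extensions. A finitely generated
submodule of a coherent module is coherent.
\item If $N$ is coherent, then for $m\gg0$ we have
$H^1(N)_m=H^2(N)_m=0$ and $\Gamma(N)_{\geq m}=\Gamma(N)_mB$.
\item A submodule $K\subseteq X\otimes B$ is finitely generated if and
only if $(X\otimes B)/K$ is coherent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (F3) and Lemma \ref{lem2.1}(a), $X\otimes B$ is coherent. If two
terms of a short exact sequence are coherent, so is the third. If $I$
is the image of a map $N\to N'$ of coherent modules, then $\Gamma(I)$
embeds in $\Gamma(N')$ and $\Gamma^1(I)$ is a quotient of
$\Gamma^1(N)$. So $I$ is coherent. The assertions follow.

(b) By (F2), $\Gamma^1(N)_m=\Gamma^1(N)_0B_m$. This is zero for large
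$m$, since $\Gamma^1(N)_0$ is generated over $A$ by finitely many
torsion elements. Then (F2) gives $\Gamma(N)_{m+1}=\Gamma(N)_mB_1$ for
large $m$. Hence the torsion module $H^1(N)_{\geq0}$ is finitely
generated, and it vanishes in large degrees.

(c) One direction follows from (a). If the quotient is coherent, then
$K$ is coherent and torsion-free. By (b), $K_{\geq m}$ is finitely
generated for large $m$. Each $K_i$ is finitely generated over $A$, so
$K$ is finitely generated.
\end{proof}

For coherent $N$ let
$\chi_m(t)=H_{\Gamma(N)_m}(t)-H_{\Gamma^1(N)_m}(t)$. By (F2),
$$\chi_{m+1}-(t^\alpha+t^\beta)\chi_m+t^{\alpha+\beta}\chi_{m-1}=0.$$
Hence the rational function
\begin{equation}\label{E2.4.1}\tag{E2.4.1}
r_N(t)=t^{-\alpha m}\bigl(\chi_{m+1}(t)-t^\beta\chi_m(t)\bigr)
\end{equation}
does not depend on $m$.

\begin{definition}
Let $N$ be coherent with $\nu(N)\leq d$. Its {\it rank} in dimension
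$d$ is
$$\rho_d(N)=\lim_{t\to1^-}(1-t)^dr_N(t).$$
When $d$ is understood we write $a_m(N)=e_d(\Gamma(N)_m)$ and
$b_m(N)=e_d(\Gamma^1(N)_m)$.
\end{definition}

Both $r_N$ and $\rho_d(N)$ are additive on exact sequences, and
$\rho_d(X\otimes B(-m))=e_d(X)$.

\begin{lemma}\label{lem2.6}
Let $N$ be coherent with $\nu(N)\leq d$.
\begin{enumerate}
\item $r_N(t)\geq0$ for $0<t<1$, and $\rho_d(N)\in\epsilon\mathbb N$.
\item The sequence $a_m-b_m$ is an arithmetic progression with
difference $\rho_d(N)$. Moreover $a_{m+1}-a_m\leq\rho_d(N)$ for
all $m$.
\item If $Z\subseteq\Gamma(N)_m$ is a finitely generated graded
$A$-submodule, then $\rho_d(ZB)\leq a_{m+1}(N)-e_d(Z)$.
\item If $\rho_d(N)=0$, then $a_m$ is constant and $b_m=0$ for all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $0<t<1$. The sequence $t^{-\beta m}\chi_m(t)$ is nonnegative
for large $m$ by Lemma \ref{lem2.4}(b). Its successive differences are
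$t^{-\beta}t^{(\alpha-\beta)m}r_N(t)$, and $t^{\alpha-\beta}\geq1$. So
$r_N(t)$ cannot be negative. The rank is an integer combination of
values of $e_d$, so it lies in $\epsilon\mathbb N$.

(b) The first assertion follows from \eqref{E2.4.1}. By (F2),
$2a_m\leq a_{m-1}+a_{m+1}$. Thus the differences $a_{m+1}-a_m$ are
nondecreasing, and they equal $\rho_d(N)$ for large $m$.

(c) Let $L=ZB\subseteq\Gamma(N)$. By (F3), $b_m(L)=b_{m+1}(L)=0$. So
$\rho_d(L)=a_{m+1}(L)-a_m(L)$. Now use
$Z\subseteq\Gamma(L)\subseteq\Gamma(N)$.

(d) The sequence $a_m$ is nonincreasing by (b). It is nondecreasing by
(c) with $Z=\Gamma(N)_m$. So $b_m$ is also constant, and it is
eventually zero.
\end{proof}

\section{Chain conditions and zero-divisors}

We keep the notation of Section 2. The first lemma says that a bound on
ranks gives finite generation up to smaller dimension.

\begin{lemma}\label{lem3.1}
Let $K$ be a submodule of a coherent module $N$, with $\nu(K)\leq d$.
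Suppose that $\rho_d$ is bounded on the finitely generated submodules
of $K$. Then $\nu(K/K')<d$ for some finitely generated $K'\subseteq K$.
\end{lemma}

\begin{proof}
Choose a finitely generated $K_1\subseteq K$ of maximal rank. Every
finitely generated $L\subseteq K/K_1$ is coherent of rank zero. By
Lemma \ref{lem2.6}(d), the function $a_0=a_0-b_0$ is additive on
coherent modules of rank zero. The numbers $a_0(L)$ are bounded by
$e_d(\Gamma(K/K_1)_0)$, which is finite because
$\Gamma(K/K_1)_0\subseteq\Gamma(N/K_1)_0$ is finitely generated. Choose
$L=K'/K_1$ with $a_0(L)$ maximal. Every finitely generated submodule of
$K/K'$ then has $a_0=0$, and hence $a_m=0$ for all $m$. So
$\nu(K/K')<d$.
\end{proof}

Let $G$ be a finitely generated torsion-free module with
$\dim G\leq d$. It is a quotient of a finite sum $P$ of modules
$X\otimes B(-m)$ with $X$ finitely generated and $\dim X\leq d$. Ranks
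of finitely generated submodules of $P$ are at most $\rho_d(P)$. So
Lemma \ref{lem3.1} gives an exact sequence
\begin{equation}\label{E3.1.1}\tag{E3.1.1}
0\to K\to N\to G\to0,\qquad N\text{ coherent},\quad
\nu(N)\leq d,\quad\nu(K)<d.
\end{equation}
For any such sequence $a_m(G)=a_m(N)$ and $b_m(G)=b_m(N)$, by Lemma
\ref{lem2.2}(b). We may therefore define $\rho_d(G)=\rho_d(N)$. Lemma
\ref{lem2.6}(b) holds for $G$, and then so does Lemma \ref{lem2.6}(c),
with the same proof.

\begin{theorem}\label{thm3.2}
Let $A$ be a graded factor ring of a noetherian, Auslander regular,
Cohen-Macaulay connected graded algebra. Then every connected graded
double extension $B$ of $A$ is noetherian.
\end{theorem}

\begin{proof}
We may assume that $B$ is trimmed, and by symmetry we work on the
right. By the usual leading term argument for the
$\mathbb N^2$-grading, it suffices to treat bigraded right ideals. We
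prove by induction on $d=\dim X$ that, for $X$ finitely generated,
every bigraded submodule of $X\otimes B$ is finitely generated. By
induction and Lemma \ref{lem2.4}(c), a module generated by a finitely
generated $A$-submodule of dimension less than $d$ in a single degree
is coherent. For $d=0$ this is vacuous.

Suppose the claim fails for $X$. By Zorn's lemma there is a submodule
of $X\otimes B$ maximal among those that are not finitely generated.
Let $G$ be the quotient by it. By Lemma \ref{lem2.4}(c), $G$ is not
coherent, but all its proper factors are. Therefore
\begin{equation}\label{E3.2.1}\tag{E3.2.1}
G\text{ has no nonzero coherent submodule.}
\end{equation}
In particular $G$ is torsion-free and $d$-pure. These properties pass
to submodules. So we may replace $G$ by a nonzero finitely generated
submodule whose rank $r=\rho_d(G)$ is as small as possible. If
$L\subseteq\Gamma(G)$ is nonzero and finitely generated, then
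$L_{\geq i}$ is a nonzero finitely generated submodule of $G$ for large
$i$. Hence $\rho_d(L)\geq r$ and $L$ is not coherent. By Lemma
\ref{lem2.2}(b), $\Gamma(G)$ is $d$-pure.

{\it Case 1: $r>0$.} Write $a_m=a_m(G)$. For each $m$ choose a finitely
generated $Z_m\subseteq\Gamma(G)_m$ with $e_d(Z_m)=a_m$. If $a_m>0$,
then Lemma \ref{lem2.6}(c) gives
$$a_{m+1}-a_m\geq\rho_d(Z_mB)\geq r.$$
Hence there is an $m$ with $a_{m-1}=0<a_m$. By Lemma \ref{lem2.6}(b),
$a_m\leq r$. Put $Z=Z_m$, and let $J$ be the kernel of
$Z\otimes B(-m)\to ZB$. By Lemma \ref{lem3.1} there is a finitely
generated $J'\subseteq J$ with $\nu(J/J')<d$. Then
$$0\leq\rho_d(J')=e_d(Z)-\rho_d(ZB)\leq a_m-r\leq0.$$
Also $\Gamma(J')_{m-1}=0$ by (F3). Lemma \ref{lem2.6}(d) now gives
$\nu(J')<d$, and so $\nu(J)<d$. But $Z\otimes B(-m)$ is torsion-free
and $d$-pure by Lemma \ref{lem2.1}(b). Thus $J=0$, and
$ZB\cong Z\otimes B(-m)$ is coherent. This is a contradiction.

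{\it Case 2: $r=0$.} Take a sequence \eqref{E3.1.1}. If $d=0$, then $K$
is torsion and $G$ is coherent, contrary to \eqref{E3.2.1}. Let
$d\geq1$. Since $\rho_d(N)=0$, the function $r_N$ has a pole of order
at most $d-1$ at $t=1$. If $K'\subseteq K$ is finitely generated, then
Lemma \ref{lem2.6}(a), applied to $N/K'$, gives
$r_{K'}(t)\leq r_N(t)$ for $0<t<1$. Therefore
$$\rho_{d-1}(K')\leq\lim_{t\to1^-}(1-t)^{d-1}r_N(t)<\infty.$$
By Lemma \ref{lem3.1} in dimension $d-1$, we may choose $K'$ with
$\nu(K/K')\leq d-2$. Consider the exact sequence
$$\Gamma(N/K')_m\to\Gamma(G)_m\to\Gamma^1(K/K')_m.$$
Its first term is finitely generated, its second term is $d$-pure, and
its third term has dimension at most $d-2$. By Lemma \ref{lem1.4},
$\Gamma(G)_m$ is finitely generated. So is $\Gamma^1(G)_m$, being a
quotient of $\Gamma^1(N)_m$. Thus $G$ is coherent, again contrary to
\eqref{E3.2.1}.
\end{proof}

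The convexity used in Lemma \ref{lem2.6}(b) also rules out
zero-divisors. In the next result $A$ need not be graded or noetherian.

\begin{proposition}\label{prop3.3}
A double extension $B$ of a right Ore domain $A$ is a domain.
\end{proposition}

\begin{proof}
We may assume that $B$ is trimmed, and we use only the $y$-grading. Let
$D$ be the right quotient division ring of $A$, and let $\rk X$ be the
dimension of $X\otimes_AD$ over $D$. Each nonzero element of $A$ acts
injectively, hence bijectively, on the left of the two-dimensional
space $B_1\otimes_AD$. So this action extends to $D$, and
$\rk(X\otimes_AB_1)=2\rk X$ for all $X$.

We claim that $\rk I_{n+1}>\rk I_n$ whenever $I$ is a graded right
ideal with $I_n\neq0$. Put $J_{n+1}=I_{n+1}$, $J_n=I_n$ and
$$J_{m-1}=\{b\in B_{m-1}\mid bB_1\subseteq J_m\}\qquad(m\leq n).$$
The kernel $Q$ of $B_1\otimes_AB_1\to B_2$ has the relation of $C$ as a
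basis on both sides. So $-\otimes_AQ$ preserves $\rk$. Since $B$ is
free over $C$, its Koszul complex over $C$ gives exact sequences
$$0\to J_{m-1}\otimes_AQ\to J_m\otimes_AB_1\to J_{m+1}
\qquad(0\leq m\leq n).$$
Hence $\rk J_{m-1}-\rk J_m\geq\rk J_m-\rk J_{m+1}$. If the claim
failed, we would get $\rk J_{-1}\geq\rk J_n>0$. This is absurd, as
$J_{-1}=0$.

Let $0\neq f\in B_s$ have right annihilator $K$. Then
$\rk K_n+\rk(fB)_{n+s}=n+1$. If $K\neq0$, both summands are strictly
increasing for large $n$, which is impossible. So $B$ has no nonzero
homogeneous zero-divisors, and it is a domain.
\end{proof}

A domain of finite GK-dimension is an Ore domain \cite[Chapter 4]{KL}.
So Proposition \ref{prop0.4}(a) follows from Proposition \ref{prop3.3}
and \cite[Theorem 0.2]{ZZ1}.

\section{Auslander regularity of double extensions}

In this section $A$ is as in Theorem \ref{thm0.2} and $n=\GKdim A$. A
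connected graded double extension $B$ is noetherian by Theorem
\ref{thm3.2}. It has finite global dimension by
\cite[Theorem 0.2]{ZZ1}, and its Hilbert series shows that
$\GKdim B=n+2$. For a $B$-module, $\GKdim$ is taken over $B$, while
$\dim$ is still taken over $A$.

\begin{lemma}\label{lem4.1}
Let $B$ be trimmed and let $N$ be a finitely generated bigraded module.
\begin{enumerate}
\item If $N\neq0$ is torsion-free and $\dim N=d$, then $\GKdim N$ is
$d+2$ when $\rho_d(N)>0$ and is $d+1$ when $\rho_d(N)=0$.
\item $\GKdim N=\max_q\{q+\dim H^q(N)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $l$ such that $H_{N_m}=\chi_m$ and $\dim N_m=d$ for all
$m\geq l$; see Lemmas \ref{lem2.2}(a) and \ref{lem2.4}(b). Summing
\eqref{E2.4.1} gives
$$\sum_{m\geq l}H_{N_m}(t)=\frac{\chi_l(t)}{1-t^\beta}+
\frac{t^{\alpha l}r_N(t)}{(1-t^\alpha)(1-t^\beta)}.$$
Both terms are nonnegative for $0<t<1$, so the order of the pole at
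$t=1$ is as stated.

(b) The module $H^0(N)$ is finitely generated over $A$, and the formula
is clear for it. So we may assume that $N$ is as in (a). Then $H^1(N)$
and $H^2(N)$ have dimension at most $d$. If $\rho_d(N)>0$, then
$a_m-b_m<0$ for $m\ll0$, so $\dim H^2(N)=d$. If $\rho_d(N)=0$, then
Lemma \ref{lem2.6}(d) shows that $\dim H^2(N)<d$, and that
$H^1(N)_m=\Gamma(N)_m$ has dimension $d$ for $m\ll0$.
\end{proof}

\begin{theorem}\label{thm4.2}
$B$ is Auslander regular and Cohen-Macaulay.
\end{theorem}

\begin{proof}
We verify \eqref{E1.2.1} with $g=n+2$. Filter $B$ by $y$-degree. A
finitely generated graded $B$-module has a good filtration by graded
subspaces, and passing to $\gr$ preserves Hilbert series. By
\eqref{E1.1.2} we may assume that $B$ is trimmed and $N$ is bigraded.
By symmetry we take $N$ to be a right module. Let $P\to N$ be a finite
bigraded free resolution. Put $P^*=\Hom_B(P,B)$ and
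$E^i=\Ext^i_B(N,B)$.

The functors $H^0$ and $H^1$ vanish on free modules. So the complex
$\Gamma^1(P)$ has cohomology $H^q(N)$ in degree $q-2$. By Lemma
\ref{lem2.1}(a,c) there is a spectral sequence
$$\Ext^p_A(H^q(N)_{-m-2},\omega)\Longrightarrow(E^{p-q+2})_m.$$
Since $A$ is Cohen-Macaulay, a nonzero term has
$p\geq n-\dim H^q(N)$. By Lemma \ref{lem4.1}(b) this gives
$p-q+2\geq g-\GKdim N$. This is the first inequality.

Next apply the left-hand version of Lemma \ref{lem2.1}(c) to $P^*$,
and dualize over $A$. We obtain an isomorphism of complexes
$$\Gamma^1(P^*)_m\cong\Hom_A(P_{-m-2},\omega'),$$
where $\omega'$ is again a twist of $A$. Since $P_{-m-2}$ is a free
$A$-resolution of $N_{-m-2}$, we get a spectral sequence
$$H^q(E^i)_m\Longrightarrow\Ext^{q+i-2}_A(N_{-m-2},\omega').$$
By \eqref{E1.2.1} for $A$, the abutment has dimension at most $g-i-q$.
The only differentials that can be nonzero are
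$H^0(E^{i+1})\to H^2(E^i)$.

It follows at once that $\dim H^1(E^i)\leq g-i-1$. Since
$H^0(E^{i+1})_m=0$ for $m\ll0$, we have $\dim H^2(E^i)_m\leq g-i-2$ for
$m\ll0$. The same bound holds for all $m$, because
$H^2(E^i)_{m+1}=B_1H^2(E^i)_m$ by (F2). Finally the map
$H^0(E^i)\to H^2(E^{i-1})$ has kernel of dimension at most $g-i$ and
target of dimension at most $g-i-1$. Thus $q+\dim H^q(E^i)\leq g-i$ for
every $q$. By Lemma \ref{lem4.1}(b), $\GKdim E^i\leq g-i$.
\end{proof}

For the rest of the section $A$ is strongly noetherian and $B$ is
trimmed. We use the generic flatness theorem of Artin, Small and Zhang
\cite[Theorem 0.1]{ASZ}: if $R_0$ is a finitely generated commutative
domain over $k$, then every finitely generated $A_{R_0}$-module becomes
flat over $R_0$ after inverting one nonzero element of $R_0$.

Let $F\supseteq k$ be a field. A finitely presented module, or a finite
free complex, over $A_F$ or $B_F$ is defined over a finitely generated
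subalgebra $R_0\subseteq F$. A subscript $s$ denotes its fibre at a
closed point of $\operatorname{Spec}R_0$; this is an object over $A$ or
$B$. A statement holds {\it for general $s$} if it holds at all closed
points after $R_0$ is suitably enlarged inside $F$. Mapping cones and
homotopy equivalences specialize for general $s$.

By generic flatness, a finitely generated graded $A_F$-module has the
same Hilbert series as its general fibre, and the cohomology of a
finite free complex over $A_F$ commutes with general specialization.
Apply this to a resolution and to its dual. We see that \eqref{E1.2.1}
passes from $A$ to $A_F$. Finite global dimension passes to $A_F$ and
$B_F$ by base change. So Lemma \ref{lem1.2} and the proofs of Theorems
\ref{thm3.2} and \ref{thm4.2} apply over $F$.

\begin{lemma}\label{lem4.3}
Let $P$ be a finite bigraded free resolution of a $B_F$-module $N$.
\begin{enumerate}
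\item For general $s$, every cohomology module of $P_s$ has
GK-dimension at most $\GKdim N$.
\item For general $s$, the complex $P_s$ is exact in negative degrees.
Consequently $N$ comes from a finitely presented bigraded
$B_{R_0}$-module that is flat over $R_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The assertion does not depend on $P$, and it passes to extensions.
Suppose first that $N$ is concentrated in one $y$-degree. Then it is an
$A_F$-module, and it has an $R_0$-flat model with a finite free
resolution over $A_{R_0}$. By the Koszul resolution of $A$, this model
has a finite free resolution over $B_{R_0}$. That resolution
specializes to a resolution of $N_s$, so (a) holds in this case.

After truncating and shifting, we may now assume that
$0\neq N=\Gamma(N)_{\geq0}$ and that $\Gamma^1(N)_m=0$ for $m\geq-1$.
By (F2), $N$ has a linear free resolution of length at most one over
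$C$. So, with $X=N_0$ and $Y=\ker(X\otimes B_{F,1}\to N_1)$, there is
an exact sequence
$$0\to Y\otimes B_F(-1)\to X\otimes B_F\to N\to0,$$
with tensor products over $A_F$. Let $d=\dim N$. For general $s$, the
cohomology of $P_s$ consists of the kernel $K$ and the cokernel $M$ of
a map $Y_s\otimes B(-1)\to X_s\otimes B$. These have dimension at most
$d$, hence GK-dimension at most $d+2$. By Lemma \ref{lem4.1} it remains
to show that $\rho_d(N)=0$ implies $\rho_d(K)=\rho_d(M)=0$.

Suppose $\rho_d(N)=0$. Then $e_d(X)=e_d(Y)$, so $\rho_d(K)=\rho_d(M)$.
Also $e_d(N_j)=e_d(X)$ for all $j\geq0$. Let $\overline M=M/H^0(M)$ and
$c_j=e_d(\overline M_j)$. For $j\geq0$ the Koszul complex
$\overline M_{j-1}\to\overline M_j^{\oplus2}\to\overline M_{j+1}$ has
its first map injective and its second map surjective. Thus
$c_{j-1}+c_{j+1}\leq2c_j$. As $c_{-1}=0$, this gives
$\rho_d(M)\leq c_j/(j+1)$. Fix $j$ with $e_d(X)<(j+1)\epsilon$. For
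this one $j$ and for general $s$ we have $c_j\leq e_d(M_j)=e_d(N_j)$.
So $\rho_d(M)<\epsilon$, and therefore $\rho_d(M)=0$.

(b) Let $Q^i$ be a finite free resolution of $\Ext^i_{B_F}(N,B_F)$. Up
to homotopy, $P^*$ is an iterated extension of the complexes $Q^i[-i]$.
Hence, for general $s$, $P_s$ is an iterated extension of the complexes
$(Q^i_s)^*[i]$. By (a) and Theorem \ref{thm4.2} over $F$, the
cohomology of $Q^i_s$ has GK-dimension at most $n+2-i$. By Theorem
\ref{thm4.2} over $k$, it has grade at least $i$. It lies in degrees
$\leq0$, so $(Q^i_s)^*$ has cohomology only in degrees $\geq i$. Thus
$P_s$ is exact in negative degrees.

It follows that each bihomogeneous component of the zeroth cohomology
of $P$ over $R_0$ has the same fibre dimension at all closed points.
So it is flat over $R_0$.
\end{proof}

\begin{theorem}\label{thm4.4}
$B$ is strongly noetherian.
\end{theorem}

\begin{proof}
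Let $R$ be a commutative noetherian $k$-algebra. By noetherian
induction we may assume that $B_{R/I}$ is noetherian for every ideal
$I\neq0$. If $IJ=0$ for nonzero ideals $I$ and $J$, then $B\otimes_kI$
is a finitely generated $B_{R/J}$-module, and so $B_R$ is noetherian.
Hence we may assume that $R$ is a domain, with fraction field $F$.

Let $K$ be a bigraded right ideal of $B_R$. Since $B_F$ is noetherian,
there is a finitely generated bigraded $K'\subseteq K$ with
$K'\otimes_RF=K\otimes_RF$. Then $K/K'$ lies in the $R$-torsion
submodule $T$ of $N=B_R/K'$. It suffices to prove that $T$ is
noetherian.

By Lemma \ref{lem4.3}(b), $N\otimes_RF$ has a finitely presented flat
model over some $R_0$. There is a nonzero $f\in R$ such that
$R_0\subseteq R[f^{-1}]$ and such that this model becomes isomorphic to
$N[f^{-1}]$ over $R[f^{-1}]$. Hence $T[f^{-1}]=0$. Since $N/T$ has no
$R$-torsion, $T/fT$ embeds in the noetherian module $N/fN$. So
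$T=T'+fT$ for a finitely generated bigraded submodule $T'$. Each
bihomogeneous component of $T$ is finitely generated over $R$, so it is
killed by a power of $f$. Therefore $T=T'$. Thus $T$ is a finitely
generated module over some $B_{R/(f^i)}$, and it is noetherian. The
argument on the left is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
By Theorems \ref{thm3.2} and \ref{thm4.2}, $B$ is noetherian, Auslander
regular and Cohen-Macaulay. Such a connected graded algebra is a domain
\cite[Theorem 4.8]{Le}. This proves (a). Part (b) follows from Theorem
\ref{thm4.4} applied to $\gr B$.
\end{proof}

\section{Examples and questions}

We begin with the example needed for Proposition \ref{prop0.4}(b).

\begin{example}\label{ex5.1}
Let $G$ be a finite group acting irreducibly on $V=ky_1+ky_2$. One can
take $S_3$, or the quaternion group in characteristic $3$. Let $U$ and
$U'$ have bases $\{a_{g,i}\}$ and $\{b_{g,i}\}$, where $g\in G$ and
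$i=1,2$. Give $a_{g,i}$ and $b_{g,i}$ the $G$-degree $g$. Let
$\mathcal R\subseteq U\otimes_kU'$ be the space of all elements
$$\sum_{g,h,i,j}\lambda_{gh}\bigl(g(y_i),g(y_j)\bigr)\,
a_{g,i}\otimes b_{h,j},$$
where $(\lambda_\gamma)_{\gamma\in G}$ is a family of symmetric
bilinear forms on $V$. The quadratic algebra
$A=k\langle U\oplus U'\rangle/(\mathcal R)$ is $G$-graded. Let $B$ be
the subalgebra of $A\otimes_k(k[y_1,y_2]*G)$ generated by $V$ and the
elements $a\otimes g$ with $a\in A_g$. It is a connected graded trimmed
double extension of $A$, in which $av=g(v)a$ for $a\in A_g$ and
$v\in V$. By the choice of $\mathcal R$,
$$\Bigl(\sum_{g,i}a_{g,i}y_i\Bigr)\Bigl(\sum_{h,j}y_jb_{h,j}\Bigr)
=\sum_{g,h,i,j}g(y_iy_j)\,a_{g,i}b_{h,j}=0.$$
So $B$ is not a domain.

We claim that $\mathcal R$ contains no nonzero pure tensor. Otherwise
there are linear forms $\phi_g,\phi'_h$ on $V$ with
$\lambda_{gh}\circ(g\times g)=\phi_g\otimes\phi'_h$ for all $g,h$, and
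with some $\lambda_\gamma\neq0$. Taking $gh=\gamma$ shows that all
these linear forms are nonzero. Each $\phi_g\otimes\phi'_h$ is
symmetric, so they are all proportional to one form $\phi$. Then
$\lambda_\gamma\circ(g\times g)$ is proportional to $\phi\otimes\phi$
for every $g$. So $\ker\phi$ is $G$-stable, a contradiction.

The algebra $A$ is graded by the free monoid on two letters $a,b$,
which is an ordered monoid. Occurrences of $ab$ in a word do not
overlap. So the component of a word is a tensor product, with a factor
$(U\otimes_kU')/\mathcal R$ for each such occurrence and a factor $U$
or $U'$ for each other letter. The product of homogeneous elements $x$
and $x'$ is $x\otimes x'$, unless the first word ends in $a$ and the
second begins with $b$. In that case $x\in X\otimes_kU$ and
$x'\in U'\otimes_kX'$ for suitable spaces $X,X'$, and one reduces the
middle factors modulo $\mathcal R$. Applying linear forms on $X$ and
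$X'$ and using the claim, we see that $xx'\neq0$ when $x,x'\neq0$.
Hence $A$ is a domain.
\end{example}

We now turn to Theorem \ref{thm0.3}. The ring $A$ will have infinitely
many simple artinian factors, such that each nonzero element of $A$ is
invertible in almost all of them, while one fixed element of $B$
becomes a zero-divisor over all of them. The construction borrows the
idea of the infinite affine blowups of \cite{ASZ}.

\begin{convention}
Let $k=\overline{\mathbb Q}\subset\mathbb C$. For $i\in\mathbb Z$ let
$g_i$ be a $2\times2$ matrix of independent commuting indeterminates.
Let $R$ be generated over $k[t]$ by their entries and the elements
$(\det g_i)^{-1}$. Let $\theta$ be the automorphism of $R$ with
$\theta(t)=t$ and $\theta(g_i)=g_{i+1}$. Then $T=R[z;\theta]$ is a
countable Ore domain. Let $D$ be its quotient division ring.

Suppose we are given $\tau\in k$, $\mu\in k^\times$ and matrices
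$u_j\in GL_2(k)$ indexed by $j\in\mathbb Z/\ell\mathbb Z$. Put
$$\gamma_j=u_{j+1}u_j^{-1},\qquad
\begin{pmatrix}p_j\\q_j\end{pmatrix}
=u_j\begin{pmatrix}Y_1\\Y_2\end{pmatrix},$$
where $Y_1,Y_2$ are commuting variables. Let $\Pi$ be the cyclic
permutation matrix with $\Pi\diag(x_j)\Pi^{-1}=\diag(x_{j+1})$. These
data define a homomorphism
$$\overline\psi:T\to M_\ell(k),\qquad t\mapsto\tau,\quad
g_i\mapsto\diag_j(\gamma_{i+j}),\quad z\mapsto\mu\Pi,$$
where the formula for $g_i$ is read entry by entry.
\end{convention}

\begin{lemma}\label{lem5.3}
For every nonzero $a\in T$ the data can be chosen so that
\begin{enumerate}
\item $\prod_jp_j=\mu^\ell\prod_jq_j$;
\item $\overline\psi$ is surjective;
\item $\overline\psi(a)$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=\sum_{i\leq r}c_iz^i$ with $c_r\neq0$. Choose $\tau$ so that
$c_r$ remains nonzero at $t=\tau$. Choose $w\geq3$ so that all the
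$c_i$ involve only $w-1$ consecutive matrices $g_j$. Put
$h=\diag(2,1)$, and let $s$ be the $2\times2$ transposition matrix.
Given $x_0,\dots,x_{w-2}\in GL_2(k)$, put $f_0=1$ and
$f_i=x_{i-1}\cdots x_0$. We consider sequences of the form
\begin{equation}\label{E5.3.1}\tag{E5.3.1}
u_{jw+i}=s^{\eta(j,i)}f_ih^{\kappa_j}\qquad(0\leq i<w),
\end{equation}
where $\eta(j,i)\in\{0,1\}$, $\kappa_j\in\mathbb Z$ and
$|\kappa_{j+1}-\kappa_j|\leq1$. Then $\gamma_{jw+i}$ has the form
\begin{equation}\label{E5.3.2}\tag{E5.3.2}
s^{\eta'}x_is^\eta\ \ (i\leq w-2)\qquad\text{or}\qquad
s^{\eta'}h^\kappa f_{w-1}^{-1}s^\eta\ \ (i=w-1),
\end{equation}
with $\eta,\eta'\in\{0,1\}$ and $|\kappa|\leq1$. So there are only
finitely many possible expressions for a block of $w-1$ consecutive
$\gamma$'s. Each of them is an automorphism of the variety
$GL_2^{w-1}$, as a function of $(x_0,\dots,x_{w-2})$, because one
missing $x_i$ can be recovered from $f_{w-1}$ and the others. Hence we
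can fix the $x_i$ so that $c_r$ is nonzero at $t=\tau$ on every
possible block. We can also require that $x_1$ differs from the values
of all the other expressions \eqref{E5.3.2}.

Let $n\geq1$ and $\ell=4nw$. As $j$ runs from $0$ to $4n-1$, let
$\kappa_j$ run through
$$1,2,\dots,2n,\ 2n,\dots,2,1.$$
For $i\geq1$ let $\eta(j,i)$ be $0$ on the ascending half and $1$ on
the descending half. Let $\eta(j,0)=1$ exactly when $\kappa_j\leq n$.
Left multiplication by $s$ interchanges $p$ and $q$. So in
$\prod p_j/q_j$ the factors with $i\geq1$ cancel in pairs. The other
factors give
$$\prod_j\frac{p_j}{q_j}
=\prod_{\kappa=n+1}^{2n}\Bigl(\frac{2^\kappa Y_1}{Y_2}\Bigr)^{2}
\prod_{\kappa=1}^{n}\Bigl(\frac{2^\kappa Y_1}{Y_2}\Bigr)^{-2}
=2^{2n^2}.$$
Thus (a) holds with $\mu=2^{n/(2w)}$.

The matrix $x_1$ occurs among the $\gamma$'s exactly at the positions
$jw+1$ with $0\leq j<2n$. No nonzero translation of
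$\mathbb Z/\ell\mathbb Z$ preserves this set. So $\overline\psi(R)$
separates the diagonal positions, and hence contains all diagonal
matrices. Together with $\Pi$ these generate $M_\ell(k)$. This
proves (b).

The diagonal entries of the $\overline\psi(c_i)$ lie in a finite set
independent of $n$, and those of $\overline\psi(c_r)$ are nonzero. So,
in the operator norm and uniformly in $n$,
$$\mu^{-r}\overline\psi(c_r)^{-1}\overline\psi(a)=\Pi^r+O(\mu^{-1}).$$
Since $\Pi$ is unitary and $\mu\to\infty$, (c) holds for large $n$.
\end{proof}

Next we lift $\overline\psi$ to $D$. Let $E$ be the field generated
over $k$ by the entries of independent generic $2\times2$ matrices
$\xi^{(0)},\xi^{(1)},\dots$, with the derivation
$\xi^{(i)}\mapsto\xi^{(i+1)}$. Let $\Delta$ be the quotient division
ring of the differential operator ring $E[\partial]$. For a central
variable $\pi$ put $O=\Delta[[\pi]]$ and $L=\Delta((\pi))$.

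\begin{lemma}\label{lem5.4}
There are a homomorphism $\psi:D\to M_\ell(L)$ and an invertible
$2\times2$ matrix $U$ over the ring of diagonal matrices in
$M_\ell(E[[\pi]])$ with the following properties.
\begin{enumerate}
\item $\psi(t)=\tau+\pi$ and $\psi(T)\subseteq M_\ell(O)$. Modulo
$\pi$, $\psi|_T$ is $\overline\psi$ and $U$ is $\diag(u_j)$.
\item $\psi(z)U\psi(z)^{-1}=\psi(g_0)U$, with conjugation taken entry
by entry.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by $W=\exp(\pi\partial)\in O$ restricts to an automorphism
$\phi$ of $E[[\pi]]$. Put $\xi_i=\phi^i(\xi^{(0)})$ for
$i\in\mathbb Z$. For $i\geq0$ we have
$\pi^{-i}(\phi-1)^i(\xi_0)\equiv\xi^{(i)}$ modulo $\pi$. So the entries
of $\xi_0,\xi_1,\dots$ are algebraically independent over $k(\pi)$.
Applying powers of $\phi$, we see that the same holds for the entries
of all the $\xi_i$. Let $E'$ be the field they generate over $k(\pi)$.

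Put $U=\diag_j(u_j+\pi\xi_0)$, $Z=\mu\Pi W$ and
$U_i=Z^iUZ^{-i}=\diag_j(u_{i+j}+\pi\xi_i)$. Define $\psi$ on $T$ by
$$\psi(t)=\tau+\pi,\qquad\psi(g_i)=U_{i+1}U_i^{-1},\qquad\psi(z)=Z.$$
Then (a) and (b) hold. By algebraic independence, each diagonal entry
of $\psi$ embeds $R$ in $E'$.

Since $\phi$ has infinite order on $E'$, the skew Laurent ring
$E'[W^{\pm1};\phi]$ is simple. So it embeds in $L$, as does its
quotient division ring $L'$. For $0\neq a\in T$, the matrix $\psi(a)$
is a polynomial in $W$ whose leading coefficient lies in $GL_\ell(E')$.
It is therefore regular in $M_\ell(E'[W^{\pm1};\phi])$, and hence
invertible in $M_\ell(L')$. So $\psi$ extends to $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Enumerate the nonzero elements of $T$ as $a_1,a_2,\dots$. Recursively
apply Lemmas \ref{lem5.3} and \ref{lem5.4} to the element
$$a_1\cdots a_n(t-\tau_1)\cdots(t-\tau_{n-1}),$$
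and denote the results by $\tau_n,\ell_n,\psi_n,U^{(n)}$. The $\tau_n$
are distinct. The element $\pi_n=t-\tau_n$ is central in $D$. We have
$\psi_n(\pi_n)=\pi$, while $\psi_m(\pi_n)$ is a unit of $O$ for
$m\neq n$. Define
$$A=\{x\in D\mid\psi_n(x)\in M_{\ell_n}(O)\text{ for all }n\}.$$
Then $T\subseteq A$. For $n\geq i$ the matrix $\psi_n(a_i)$ is
invertible over $O$. Hence
\begin{equation}\label{E5.4.1}\tag{E5.4.1}
\text{for each }x\in D,\quad\psi_n(x)\in M_{\ell_n}(O)
\text{ for all but finitely many }n.
\end{equation}

{\it The ring $A$.} The map $A\to M_{\ell_n}(\Delta)$ induced by
$\psi_n$ has kernel $\pi_nA$. Its image contains $M_{\ell_n}(k)$ by
Lemma \ref{lem5.3}(b). So the image is $M_{\ell_n}(\Delta_n)$ for a
subalgebra $\Delta_n\subseteq\Delta$. Let $0\neq c\in\Delta_n$, and let
$x\in A$ lift the scalar matrix $c$. Then $\psi_n(x^{-1})$ has entries
in $O$. By \eqref{E5.4.1}, $x^{-1}$ times a product of elements $\pi_m$
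with $m\neq n$ lies in $A$. So $c^{-1}\in\Delta_n$. Thus $\Delta_n$ is
a division ring, and $A/\pi_nA$ is simple artinian.

Applying \eqref{E5.4.1} to inverses shows that every nonzero one-sided
ideal of $A$ contains a finite product of elements $\pi_n$. So every
proper cyclic factor of $A$ has finite length, with composition factors
that are summands of the modules $A/\pi_nA$. These have projective
dimension one. Hence $A$ is a hereditary noetherian domain of Krull
dimension one.

{\it The ring $B$.} Embed $D$ in $\Lambda=\prod_nM_{\ell_n}(L)$ by the
maps $\psi_n$. Then $A=D\cap\Lambda_0$, where
$\Lambda_0=\prod_nM_{\ell_n}(O)$. Let $U=(U^{(n)})_n$. In the
polynomial ring $\Lambda[Y_1,Y_2]$ with central variables, put
$$\begin{pmatrix}y_1\\y_2\end{pmatrix}
=U\begin{pmatrix}Y_1\\Y_2\end{pmatrix}.$$
The matrix $U$ is invertible over a commutative subring of $\Lambda_0$
containing $R$. So $y_1$ and $y_2$ commute with each other and with
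$R$. Their monomials form a left and right basis of $\Lambda[Y_1,Y_2]$
over $\Lambda$, and of $\Lambda_0[Y_1,Y_2]$ over $\Lambda_0$.

By Lemma \ref{lem5.4}(b), $zy_i=\sum_j(g_0)_{ij}y_jz$. Hence
$Ty_1+Ty_2=y_1T+y_2T$. Right multiplication by a nonzero element of $T$
is an injective, hence bijective, endomorphism of the left vector space
$Dy_1+Dy_2$. This and the symmetric statement give
$Dy_1+Dy_2=y_1D+y_2D$. Intersecting with $\Lambda_0[Y_1,Y_2]$, we get
$Ay_1+Ay_2=y_1A+y_2A$. Therefore
$$B=\bigoplus_{i,j}Ay_1^iy_2^j=\bigoplus_{i,j}y_2^iy_1^jA$$
is a trimmed double extension of $A$. It is a domain by Proposition
\ref{prop3.3}.

{\it Failure of the chain condition.} Let $f=y_1-zy_2$. Modulo $\pi$,
the matrix $U^{(n)}$ is invertible over the diagonal matrices in
$M_{\ell_n}(k)$. So $B/\pi_nB=M_{\ell_n}(\Delta_n)[Y_1,Y_2]$. In terms
of the $n$th set of data, the image of $f$ in this ring is
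$$\diag(p_j)-\mu\Pi\diag(q_j)\in M_{\ell_n}(k[Y_1,Y_2]).$$
Its determinant is $\prod p_j-\mu^{\ell_n}\prod q_j$, which is zero by
Lemma \ref{lem5.3}(a). So there are $b\in B\setminus\pi_nB$ and
$c\in B$ with $fb=\pi_nc$. Since $B$ is a domain, $c\notin fB$. Thus,
for every $n$, the submodule of $B/fB$ killed by $\pi_n$ is nonzero.
The elements $\pi_n$ are central and pairwise comaximal, so the sum of
these submodules is direct. Hence $B/fB$ has infinite uniform
dimension. It is therefore not noetherian and has no Krull dimension
\cite[Section 6.2]{MR}. The same argument applies to $B/Bf$.
\end{proof}

Theorems \ref{thm3.2} and \ref{thm0.3} leave the following case open.

\begin{question}\label{que5.5}
Is a connected graded double extension of a noetherian connected graded
algebra $A$ always noetherian? Is this so when $A$ is Artin-Schelter
regular?
\end{question}

The proof of Theorem \ref{thm3.2} uses only the properties of Hilbert
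series in Convention \ref{con1.3} and the conclusion of Lemma
\ref{lem1.4}. The former hold for every noetherian Artin-Schelter
regular algebra. So the second question would be settled by proving
Lemma \ref{lem1.4} for these algebras.

\end{document}
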